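\documentclass[12pt]{article}
\usepackage{geometry, amsmath, amssymb, amsthm, hyperref}

\title{Dedekind domains with prescribed residue fields and class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which completions, class groups and classes of prime ideals can occur together in a countable Dedekind domain. Besides two evident conditions there is a single obstruction, which ties the ideal classes to the solvability of polynomial equations in the residue fields. When the residue fields are finite, the obstruction is expressed by the splitting of primes, and whatever occurs is realized between $\Z[X]$ and $\Q(X)$, or between $\F_p[t,X]$ and $\F_p(t,X)$. In particular, the class groups of Dedekind domains with finite residue fields are precisely the countable abelian groups. The domain may be required to have unit group $\{\pm1\}$, or else to be a quadratic extension of a PID, which answers a question of Stasinski.\\

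{\small\noindent Keywords: Dedekind domain, Class group, Residue field, Integer-valued rational functions.

\noindent MSC Primary: 13F05, 13C20, 13F30, 11R29.}
\end{abstract}

\section{Introduction}

A Dedekind domain $R$ carries two kinds of invariants. Its proper quotients are governed by its completions at the maximal ideals, while the factorization of its elements is governed by the class group $\Cl(R)$ and by the classes of the maximal ideals. Much is known about the second kind taken alone. By Claborn's theorem \cite{Claborn} there is no restriction on the abelian group $\Cl(R)$, and by Leedham-Green \cite{LG} this remains true for quadratic extensions of PIDs. For countable class groups, the possible distributions of the primes among the classes are also known (\cite{Claborn2,GHS}). These theorems do not prescribe the residue fields.

Eakin and Heinzer \cite{EakHei} came closer to the rings of number theory, realizing all finitely generated class groups inside $\Q[X]$. Peruginelli \cite{Per} classified the Dedekind domains between $\Z[X]$ and $\Q[X]$ whose residue fields of prime characteristic are finite, and proved that their class groups are exactly the countable direct sums of cyclic groups (see also \cite{ChangGer}). The list of groups stays the same for all Dedekind domains, and even for all Krull domains, between these two rings (\cite{PerStacked,ChangPer}). Thus groups such as $\Q$ are out of reach there. Moreover, each of these Dedekind domains has infinitely many infinite residue fields.

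Less has been known when all the residue fields are finite. Goldman \cite{Goldman} showed that the class group need not be torsion, even if the unit group is finitely generated. Heitmann \cite{Heitmann} constructed PIDs with specified countable residue fields, and realized every countable torsion group as the class group of a Dedekind domain with the residue fields of $\Z$. More recently, Stasinski \cite[\S4]{Stasinski} asked whether a Dedekind domain which is a finite free module over a PID with finite residue fields can have infinite class group. In the opposite direction, the two kinds of invariants are not independent: by results of Gilmer \cite{GilmerTwo} and Roquette \cite{Roquette}, if some nonconstant monic polynomial has no root in any residue field, then the class group is torsion.

Here we find all the relations between the two kinds of invariants in a countable Dedekind domain. Let $(O_i)_{i\in I}$ be a countable family of complete DVRs of the same characteristic with countable residue fields, and let $(g_i)_{i\in I}$ generate an abelian group $G$. We ask for a Dedekind domain with class group $G$ whose maximal ideals $P_i$ have completions $O_i$ and classes $g_i$. Two conditions are evident: only finitely many residue fields may have a given finite order, and every nonzero element of the prime ring must have a finite factorization of trivial class. Our main result, Theorem \ref{main}, is that just one more condition is necessary, and that the three together are sufficient:
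\begin{quote}
\emph{Suppose that a finite system of polynomial equations with integer coefficients is solvable in a finite extension, of residue degree $r$, of the quotient field of $O_i$. Then $rg_i$ and $-rg_i$ are sums of classes $g_j$ such that the system is solvable in the residue field of $O_j$, and the indices $j$ can be taken outside any given finite set.}
\end{quote}
For $G=0$ this condition is void, and we recover Heitmann's PIDs.

The theorem covers the invariants of all Dedekind domains with finite residue fields, countable or not. For these we make the condition explicit, and we show that in characteristic zero the domain can always be found between $\Z[X]$ and $\Q(X)$ (Theorem \ref{finite}). We deduce that every countable abelian group, and no other group, is the class group of a Dedekind domain with finite residue fields. The same holds for domains with unit group $\{\pm1\}$, and for quadratic extensions of PIDs (Theorem \ref{groups}), so the answer to Stasinski's question is affirmative. If the residue fields are fixed in advance, then either the possible class groups have bounded exponent, or they are the countable torsion groups, or they are all the countable abelian groups (Theorem \ref{trichotomy}). The last case applies to the residue fields of the ring of integers of every number field other than $\Q$.

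After fixing the notation, we proceed in two sections. Section \ref{realization} contains the realization theorems. The proof of necessity rests on the fact that class groups of finite separable extensions are generated by primes of degree one, for which we refer to Lenstra and Stevenhagen \cite{LenSte}. For sufficiency we intersect valuation domains given by evaluation at transcendental points, as in \cite{Per}, and we choose them step by step, in the spirit of \cite{Goldman,Heitmann}. The main new point is Lemma \ref{closing}: the error made on a polynomial at the points already chosen is a sum of local norms, and the above condition allows us to cancel it at points not yet chosen. Section \ref{construction} gives the applications to class groups.

\subsection{Notation}

Dedekind domains are assumed not to be fields, finite sets are countable, and ``almost all'' means all but finitely many. The set of prime numbers is $\PP$.

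\begin{Def}
A \emph{datum} consists of a nonempty countable set $I$, a family $(O_i)_{i\in I}$ of complete DVRs of the same characteristic with countable residue fields, an abelian group $G$, and a family $(g_i)_{i\in I}$ which generates $G$. A Dedekind domain $R$ \emph{realizes} the datum if there are a bijection $i\mapsto P_i$ from $I$ to the set of maximal ideals of $R$, isomorphisms $\widehat{R_{P_i}}\cong O_i$, and an isomorphism $\Cl(R)\cong G$ taking the class of $P_i$ to $g_i$ for each $i$.
\end{Def}

The following notation is attached to a datum:
\begin{itemize}
\item[-] $\Lambda$ is the common prime ring of the $O_i$, that is, $\Z$ or $\F_p$.
\item[-] $K_i$, $k_i$, $v_i$ and $\pi_i$ are the quotient field, the residue field, the normalized valuation and a uniformizer of $O_i$.
\item[-] $\Div$ is the free abelian group on the symbols $[i]$, $i\in I$. Its elements $\delta=\sum\delta_i[i]$ are called divisors, and $\delta$ is \emph{effective} if all $\delta_i\geq0$.
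\item[-] $\cl\colon\Div\to G$ is the homomorphism $[i]\mapsto g_i$, and $H$ is its kernel.
\item[-] For a finitely generated $\Lambda$-algebra $B$, we let $I(B)$ be the set of $j\in I$ for which there exists a ring homomorphism $B\to k_j$.
\item[-] $G(B)$ is the set of $g\in G$ such that, for every finite $S\subseteq I$, both $g$ and $-g$ are classes of effective divisors supported in $I(B)\setminus S$.
\end{itemize}
The set $G(B)$ is a subgroup of $G$, and it is zero if $I(B)$ is finite. If $I(B')\setminus I(B)$ is finite, for instance if there is a homomorphism $B\to B'$, then $G(B')\subseteq G(B)$.

If $L$ is a finite extension of the prime field, $O_L$ denotes the integral closure of $\Lambda$ in $L$, and we abbreviate $I(O_L)$ and $G(O_L)$ to $I(L)$ and $G(L)$.

\section{Dedekind domains with prescribed completions}\label{realization}

We begin by restating the conditions of the Introduction in this notation.

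\begin{Def}
A datum is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] For every integer $q$, only finitely many $k_i$ have $q$ elements.
\item[(A2)] For every nonzero $a\in\Lambda$, almost all $v_i(a)$ are zero and $\sum_iv_i(a)g_i=0$.
\item[(A3)] If $i\in I$ and a finitely generated $\Lambda$-algebra $B$ has a homomorphism to a finite extension of $K_i$ of residue degree $r$, then $rg_i\in G(B)$.
\end{itemize}
\end{Def}

For $B=\Lambda$, condition (A3) says that $G=G(\Lambda)$. This is the familiar requirement that every class contain an integral ideal coprime to a given nonzero ideal.

\subsection{Necessary conditions}

A Dedekind domain $R$ has only finitely many maximal ideals of a given finite index $q$. Indeed, $R$ is infinite, so $x^q-x\neq0$ for some $x\in R$, and this element lies in all of them. The next lemma is known (see \cite{LenSte}); we include a proof of the form we need.

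\begin{Lem}\label{degree one}
Let $R$ be a Dedekind domain with quotient field $K$, let $R'$ be its integral closure in a finite separable extension $F$ of $K$, and let $S$ be a finite set of maximal ideals of $R$. Then every ideal class of $R'$ contains an integral ideal whose prime factors have residue degree one over $R$ and do not lie above $S$.
\end{Lem}
\begin{proof}
Let $\mathfrak a$ be an integral ideal in the inverse class and let $n=[F:K]$. Enlarge $S$ so that it is nonempty and contains the primes below the factors of $\mathfrak a$ and all the primes of index at most $n$. Choose $x\in R'$ with $v_Q(x)=v_Q(\mathfrak a)$ for all $Q$ above $S$. There is a product $\mathfrak c$ of primes of $S$ such that these equalities depend only on $x$ modulo $\mathfrak cR'$. If $\theta\in R'$ generates $F$ over $K$, then so does $x+c\theta$ for almost all $c\in\mathfrak c$. We may therefore assume that $F=K(x)$.

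Let $\chi\in R[T]$ be the minimal polynomial of $x$. Since $|R/P|>n$ for $P\notin S$, the Chinese remainder theorem gives $a\in\mathfrak c$ such that $\chi(a)\notin P$ for each of the finitely many $P\notin S$ containing the discriminant of $\chi$. Then $(x-a)R'=\mathfrak{ab}$, where $\mathfrak b$ is integral and has no factor above $S$. Let $Q$ be a prime factor of $\mathfrak b$ and $P=Q\cap R$. From $x\equiv a\pmod Q$ we get $\chi(a)\in P$, so $P$ does not contain the discriminant. Hence $R'_P=R_P[x]$, and the same congruence shows that $R'/Q=R/P$.
\end{proof}

\begin{Lem}\label{algebraic point}
Let $K'$ be a complete discretely valued field with prime ring $\Lambda$ and let $F$ be a dense subfield. If a finitely generated $\Lambda$-algebra $B$ has a homomorphism to $K'$, then it has one to a subfield of $K'$ which is finite and separable over $F$.
\end{Lem}
\begin{proof}
We may replace $B$ by its image. As the prime field is perfect, the quotient field of $B$ is generated over it by a transcendence basis $x=(x_1,\ldots,x_n)$ and by an element $y$ which is separable over the field generated by $x$. The polynomials of $\Lambda[X_1,\ldots,X_n,Y]$ vanishing at $(x,y)$ form a principal ideal $(\varphi)$, and $y$ is a simple root of $\varphi(x,Y)$. For a suitable polynomial $b$ with $b(x,y)\neq0$ we have
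$$B\subseteq\Lambda[x,y,1/b(x,y)]\cong\Lambda[X_1,\ldots,X_n,Y,1/b]/(\varphi).$$
If $x'\in F^n$ is close enough to $x$, then by Hensel's lemma $\varphi(x',Y)$ has a simple root $y'\in K'$ close to $y$, and $b(x',y')\neq0$. Evaluation at $(x',y')$ maps $B$ to $F(y')$.
\end{proof}

\begin{Prop}\label{necessity}
A datum which is realized by a Dedekind domain is admissible.
\end{Prop}
\begin{proof}
Let $R$ realize the datum and let $K$ be its quotient field. We have already checked (A1), and (A2) expresses the factorization of $aR$.

Let $B\to K'$ be as in (A3). We may assume that $K'/K_i$ is separable. Otherwise, a power of the Frobenius maps $K'$ into the separable closure of $K_i$ in $K'$, whose residue degree divides $r$. By Krasner's lemma, $K'$ has a dense subfield which is finite and separable over $K$. By Lemma \ref{algebraic point}, there is such a subfield $F$ which receives a homomorphism from $B$. Let $R'$ be the integral closure of $R$ in $F$. By density, the valuation of $K'$ defines a prime $Q_0$ of $R'$ of residue degree $r$ over $P_i$.

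Let $S\subseteq I$ be finite. The image of $B$ lies in $R'_Q$ for almost all $Q$, so after enlarging $S$ this holds for all $Q$ not above $S$. If such a $Q$ has residue degree one over $P_j$, then $j\in I(B)\setminus S$. Now apply Lemma \ref{degree one} to the classes of $Q_0$ and $Q_0^{-1}$, and take norms down to $R$. The norm of $Q_0$ is $P_i^r$, so $rg_i$ and $-rg_i$ are classes of effective divisors supported in $I(B)\setminus S$.
\end{proof}

\begin{Rem}\label{exponent}
Countability was not used in this proof. Let $L$ have degree $n$ over the prime field. The algebra $L\otimes K_i$ is a product of fields whose degrees over $K_i$ add up to $n$, and each degree is a multiple of the corresponding residue degree. Thus (A3) implies
$$nG\subseteq G(L).$$
For example, if almost all the primes of $R$ whose residue field contains a square root of $-1$ are principal, then $2\Cl(R)=0$.
\end{Rem}

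\subsection{Successive approximations}\label{stages}

In this subsection we fix an admissible datum and a ring $D$, equal to $\Lambda$ or to $\F_p[t]$, with an embedding in each $O_i$. We assume that, for every nonzero $a\in D$, the sum $\dv(a)=\sum_iv_i(a)[i]$ is finite and lies in $H$; for $D=\Lambda$ this is (A2). We extend $\dv$ to the quotient field of $D$.

Let $A$ be either $D[X_1]$ or $D[X_1,X_2,\ldots]$, and let $K$ be its quotient field. Let $\cP$ be a set of representatives, up to units, of the nonconstant irreducible elements of $A$, containing the indeterminates. A \emph{ball} in $O_i^n$ is a coset of $\pi_i^NO_i^n$, and its radius is $2^{-N}$. We will use two facts repeatedly.
\begin{itemize}
\item[(B1)] A nonzero polynomial over $D$ does not vanish identically on a ball. Hence it has constant finite valuation on some smaller ball.
\item[(B2)] A primitive polynomial of $D[X_1,\ldots,X_n]$ has nonzero reduction over every $k_j$. Hence it does not vanish identically on $k_j^n$ if $|k_j|$ exceeds its degree, which by (A1) is the case for almost all $j$.
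\end{itemize}

\begin{Def}
A \emph{stage} consists of a number $n\geq1$ of indeterminates, a finite set $S\subseteq I$, balls $U_i\subseteq O_i^n$ for $i\in S$, and a finite set $\cF\subseteq\cP\cap D[X_1,\ldots,X_n]$, subject to the following conditions.
\begin{itemize}
\item[(S1)] Each $f\in\cF$ has constant finite valuation $v_i(f)$ on $U_i$ for all $i\in S$, and the divisor $\dv(f)=\sum_{i\in S}v_i(f)[i]$ lies in $H$.
\item[(S2)] The product $\Phi=\prod_{f\in\cF}f$ does not vanish identically on $k_j^n$ for any $j\notin S$.
\end{itemize}
A stage $(n',S',(U_i'),\cF')$ \emph{refines} this one if $n'\geq n$, $S'\supseteq S$, $\cF'\supseteq\cF$, the ball $U_i'$ projects into $U_i$ for $i\in S$, and $\Phi$ takes unit values on $U_j'$ for $j\in S'\setminus S$.
\end{Def}

Refinement is transitive and does not change $\dv(f)$ for $f\in\cF$. We always start from the stage with $n=1$ and $S=\cF=\emptyset$. A stage can be refined by shrinking the balls and, if $A$ has infinitely many indeterminates, by increasing $n$. Thanks to (S2), it can also be refined by adding any given index to $S$. In the proofs we keep the letters $n,S,U_i$ after such operations.

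Consider a sequence of stages, each refining the previous one. We call it \emph{complete} if:
\begin{itemize}
\item[i)] every $i\in I$ eventually belongs to $S$, and the radius of $U_i$ tends to zero;
\item[ii)] every $f\in\cP$ eventually belongs to $\cF$;
\item[iii)] the divisors $\dv(a)$, $0\neq a\in D$, and $\dv(f)$, $f\in\cP$, generate $H$.
\end{itemize}
The balls $U_i$ of a complete sequence determine a point $\alpha_i$, with one coordinate in $O_i$ for each indeterminate of $A$. For $f\in\cP$, the value $v_i(f(\alpha_i))$ is the coefficient of $[i]$ in $\dv(f)$. Since $A$ is a UFD, evaluation at $\alpha_i$ is injective and extends to an embedding $K\to K_i$. Moreover,
\begin{equation}\label{div}
\dv\colon K^\times\to\Div,\qquad\dv(\varphi)=\sum_{i\in I}v_i(\varphi(\alpha_i))[i]
\end{equation}
is a well-defined homomorphism with image $H$.

\begin{Prop}\label{limit}
Given a complete sequence, suppose that for each $i$ either $A$ has dense image in $O_i$, or $k_i$ is finite and $K$ has dense image in $K_i$. Then
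$$R=\{\varphi\in K\mid\varphi(\alpha_i)\in O_i,\ \forall i\in I\}$$
is a Dedekind domain which realizes the datum.
\end{Prop}
\begin{proof}
By density, $V_i=\{\varphi\in K\mid\varphi(\alpha_i)\in O_i\}$ is a DVR with completion $O_i$. The family $(V_i)$ has finite character by \eqref{div}, and $A\subseteq R$, so $R$ is a Krull domain with quotient field $K$. Let $P_i$ be the center of $V_i$ on $R$. The domain $R/P_i$ is either equal to $k_i$ or finite, so $P_i$ is maximal. Every height one prime of $R$ is among the $P_i$ (\cite[Corollary 43.9]{Gilm}), and in a Krull domain every nonzero prime contains one of height one. Hence $R$ has dimension one and is Dedekind, its maximal ideals are the $P_i$, and $R_{P_i}=V_i$.

Let $i\neq j$. Since $G=G(\Lambda)$, there is a divisor $\delta$ of class $-g_i$ supported outside $\{i,j\}$. Then $[i]+\delta\in H$ is the divisor of an element of $K$, so $V_i\neq V_j$. Thus $\Div$ is the group of fractional ideals of $R$, and $\Cl(R)=\Div/H=G$ by \eqref{div}.
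\end{proof}

\subsection{General case}

We now take $D=\Lambda$ and $A=\Lambda[X_1,X_2,\ldots]$. The following lemma is the place where the full strength of (A3) is used.

\begin{Lem}\label{closing}
Given a stage and $f\in\cP\setminus\cF$, there is a refinement whose set of polynomials is $\cF\cup\{f\}$.
\end{Lem}
\begin{proof}
Increase $n$ so that $f\in\Lambda[X_1,\ldots,X_n]$. Some partial derivative $\partial f$ is nonzero, since otherwise $f$ would be a constant or a $p$-th power. Then $\Psi=\Phi\,\partial f$ is not divisible by $f$. Set
$$B=\Lambda[X_1,\ldots,X_n,1/\Psi]/(f).$$
We use Nagata's coordinates $Y_s=X_s-X_n^{N^s}$ for $s<n$ and $Y_n=X_n$. For $N$ large, $f$ has positive degree in $Y_n$, and its leading coefficient is a nonzero constant $a\in\Lambda$. By Gauss's lemma, $f$ and $\Psi$ are coprime as polynomials in $Y_n$ over the quotient field of $\Lambda[Y_1,\ldots,Y_{n-1}]$. So the ideal $(f,\Psi)$ contains a nonzero $\rho\in\Lambda[Y_1,\ldots,Y_{n-1}]$.

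By (A2) and (B2), we may enlarge $S$ so that it contains the support of $\dv(a)$ and all $j$ such that $\Phi f$ vanishes identically on $k_j^n$. By (B1), we may then assume that $f$ and $\rho$ have constant finite valuations on each $U_i$. Let $\delta=\sum_{i\in S}v_i(f)[i]$. We claim that $\cl(\delta)\in G(B)$.

Fix $i\in S$ and a point of $U_i$, with $Y$-coordinates $(\beta,\beta_n)\in O_i^{n-1}\times O_i$. Write $f(\beta,Y_n)=a\prod_sh_s(Y_n)$, with $h_s$ monic and irreducible over $K_i$. Let $\theta_s$ be a root of $h_s$ and let $r_s$ be the residue degree of $K_i(\theta_s)/K_i$. Since $\rho(\beta)\neq0$, we have $\Psi(\beta,\theta_s)\neq0$. Thus $(\beta,\theta_s)$ defines a homomorphism $B\to K_i(\theta_s)$, and $r_sg_i\in G(B)$ by (A3). On the other hand, $h_s(\beta_n)$ is the norm of $\beta_n-\theta_s$, so its valuation is a multiple of $r_s$; as $K_i$ is complete, this requires no separability (\cite[Chapter II, \S2]{Serre}). Therefore $(v_i(f)-v_i(a))g_i\in G(B)$. Summing over $S$ and using $\cl(\dv(a))=0$, we obtain the claim.

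Hence there is an effective divisor $\varepsilon$ supported in $I(B)\setminus S$ with $\delta+\varepsilon\in H$. For $j$ in its support, a homomorphism $B\to k_j$ is a zero of $f$ in $k_j^n$ at which $\Phi$ and $\partial f$ do not vanish. By Hensel's lemma it lifts to a point of $O_j^n$ where $f$ takes the value $\pi_j^{\varepsilon_j}$. On a small ball $U_j$ around this point, $f$ has valuation $\varepsilon_j$ and $\Phi$ is a unit. Add these indices $j$ to $S$ and add $f$ to $\cF$. Condition (S1) holds with $\dv(f)=\delta+\varepsilon$, and (S2) holds by the first enlargement of $S$.
\end{proof}

We can now prove our main theorem.

\begin{Thm}\label{main}
A datum is realized by a Dedekind domain if and only if it is admissible. In this case, it is realized by an overring of $\Lambda[X_1,X_2,\ldots]$, hence by a countable domain.
\end{Thm}
\begin{proof}
One implication is Proposition \ref{necessity}. Suppose that the datum is admissible. Starting from any stage, we can carry out each of the following tasks by a refinement.
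\begin{itemize}
\item[-] Given $i\in I$, $N\geq1$ and a class in $O_i/\pi_i^NO_i$: add $i$ to $S$, introduce a new indeterminate, and choose $U_i$ of radius at most $2^{-N}$ with last coordinate in that class.
\item[-] Given $f\in\cP$: arrange that $f\in\cF$, by Lemma \ref{closing}.
\item[-] Given an effective $h\in H$: add its support to $S$, introduce a new indeterminate $X_{n+1}$, choose the balls so that $X_{n+1}$ has valuation $h_i$ on $U_i$ for all $i\in S$, and add $X_{n+1}$ to $\cF$. Then $\dv(X_{n+1})=h$, and (S2) is checked by giving $X_{n+1}$ the value $1$.
\end{itemize}
There are countably many tasks, so a single sequence of stages accomplishes all of them.

The group $H$ is generated by its effective elements. Indeed, write $h\in H$ as a difference $h'-h''$ of effective divisors. As $G=G(\Lambda)$, there is an effective $\varepsilon$ of class $-\cl(h'')$, and $h=(h'+\varepsilon)-(h''+\varepsilon)$. So our sequence is complete. The tasks of the first kind make $A$ dense in every $O_i$, and Proposition \ref{limit} applies.
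\end{proof}

For domains which contain a field, the criterion can be stated in terms of the residue fields alone.

\begin{Cor}
Let $(k_i)_{i\in I}$ be a nonempty countable family of countable fields of the same characteristic, and let $(g_i)_{i\in I}$ generate an abelian group $G$. There is a Dedekind domain containing a field, with class group $G$, whose maximal ideals $P_i$ have residue fields $k_i$ and classes $g_i$, if and only if {\upshape(A1)} holds and $rg_i\in G(B)$ whenever a finitely generated $\Lambda$-algebra $B$ has a homomorphism to an extension of $k_i$ of finite degree $r$.
\end{Cor}
\begin{proof}
By Cohen's theorem the completions must be $O_i=k_i[[T]]$. For these rings (A2) holds trivially, and any realization contains the prime field. It remains to compare the stated condition with (A3). It follows from (A3), applied to the extensions $k'((T))$ with $k'/k_i$ finite.

Conversely, assume the stated condition and let $B\to K'$ be as in (A3). Then $K'\cong k'((T))$ with $[k':k_i]=r$. By Lemma \ref{algebraic point}, $B$ maps to a finite extension $F$ of $k'(T)$ contained in $k'((T))$. The function field $F/k'$ has a place $Q_0$ of degree one. Call a place good if its valuation ring contains the image of $B$; almost all places are good. By weak approximation, some element of $F$ has a simple zero at $Q_0$ and all its other zeros and poles at good places. Its divisor has degree zero, so $1$ is an integral combination of degrees of good places. By assumption $r\deg(Q)g_i\in G(B)$ for each good $Q$, whence $rg_i\in G(B)$.
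\end{proof}

\subsection{Finite residue fields}

When the $k_i$ are finite, it is enough to test (A3) on the rings $O_L$.

\begin{Prop}\label{splitting}
For a datum with finite residue fields satisfying {\upshape(A1)} and {\upshape(A2)}, condition {\upshape(A3)} is equivalent to the following.
\begin{itemize}
\item[{\upshape(A3$'$)}] If $L$ is a finite extension of the prime field, $i\in I$, and $r$ is the residue degree over $K_i$ of a composite of $L$ and $K_i$, then $rg_i\in G(L)$.
\end{itemize}
\end{Prop}
\begin{proof}
Clearly (A3) implies (A3$'$). Assume (A3$'$) and let $B\to K'$ be as in (A3). We may replace $B$ by its image, and then by any larger finitely generated subring of $K'$. Let $L$ be the algebraic closure of the prime field in the quotient field of $B$. It is a finite extension, and we may assume that $O_L\subseteq B$.

Since $L$ is perfect, the generic fiber of $\operatorname{Spec}B\to\operatorname{Spec}O_L$ is geometrically irreducible. Hence so is the fiber over every prime outside a finite set of nonzero primes of $O_L$ (\cite[Th\'eor\`eme 9.7.7]{EGA}). By the Lang--Weil theorem (\cite[Theorem 7.7.1]{Poonen}), for a fixed morphism of schemes of finite type over $\Z$ there is a constant $c$ such that every geometrically irreducible fiber over an $\F_q$-point, $q>c$, has an $\F_q$-point. In view of (A1) and (A2), this shows that $I(L)\setminus I(B)$ is finite, so $G(L)\subseteq G(B)$. Finally, the residue degree of $LK_i\subseteq K'$ divides that of $K'$.
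\end{proof}

In characteristic $p$ this is a condition on the degrees $d_i=[k_i:\F_p]$. For $L=\F_{p^n}$ we have $r=n/\gcd(n,d_i)$, and $I(L)$ consists of the $j$ such that $n$ divides $d_j$.

We show next that the number of indeterminates can be reduced to the minimum. Fix an admissible datum with finite residue fields and, by Theorem \ref{main}, a realization $R_1$, regarded as a subring of each $O_i$. Let $D=\Z$ in characteristic zero. In characteristic $p$, let $D=\F_p[t]$, where $t$ is a nonzero nonunit of $R_1$, hence transcendental over $\F_p$. Since $D\subseteq R_1$, we are in the setting of \S\ref{stages}, and we take $A=D[X]$.

Let $F$ be the quotient field of $D$. As $k_i$ is finite, each $i\in I$ lies above a maximal ideal $\mathfrak p$ of $D$. The indices above $\mathfrak p$ form a finite set, which we call the \emph{fiber} of $\mathfrak p$. The field $K_i$ is a finite extension of the completion $F_{\mathfrak p}$, generated by a root of unity and a uniformizer. A root of unity is separable, so the extension is simple and has only finitely many intermediate fields. Consequently, the generators of $K_i$ over $F_{\mathfrak p}$ form a dense open subset of $K_i$.

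\begin{Lem}\label{closing one}
Lemma \ref{closing} also holds for $A=D[X]$.
\end{Lem}
\begin{proof}
The ideal $(f,\Phi)$ contains a nonzero $\rho\in D$. Enlarge $S$ so that it is nonempty and contains the support of $\dv(\rho)$ and all $j$ such that $\Phi f$ vanishes identically on $k_j$. Shrink the balls so that $f$ has constant finite valuation on each of them. By the Chinese remainder theorem, there is $x\in R_1$ lying in $U_i$ for all $i\in S$. The divisor of $f(x)$ in $R_1$ belongs to $H$ and has the form $\sum_{i\in S}v_i(f)[i]+\varepsilon$, with $\varepsilon$ effective and supported outside $S$.

For $j$ in the support of $\varepsilon$, the element $\rho$ is a unit of $O_j$ and $f(x)$ is not, so $\Phi(x)$ is a unit. Add these $j$ to $S$, with small balls $U_j$ around $x$, and add $f$ to $\cF$.
\end{proof}

The next lemma replaces the use of new indeterminates.

\begin{Lem}\label{generation}
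Given a stage and $h\in H$, there are $f\in\cP\setminus\cF$, $c\in F^\times$ and a refinement with set of polynomials $\cF\cup\{f\}$ such that $\dv(f)+\dv(c)=h$.
\end{Lem}
\begin{proof}
Enlarge $S$ so that it is a union of fibers and contains the support of $h$. Let $\Sigma$ be the set of primes of $D$ below $S$. For $\mathfrak p\in\Sigma$ and $i$ above $\mathfrak p$, choose generators $\beta_i\in U_i$ of $K_i$ over $F_{\mathfrak p}$, with pairwise distinct minimal polynomials in each fiber. Evaluation at the $\beta_i$ maps $F_{\mathfrak p}[X]$ onto $\prod_{i\mid\mathfrak p}K_i$. So there is $u_{\mathfrak p}\in F_{\mathfrak p}[X]$ such that $v_i(u_{\mathfrak p}(\beta_i))=h_i$ for all $i$ above $\mathfrak p$.

Let $d$ exceed the degrees of $\Phi$ and of all the $u_{\mathfrak p}$. Let $\Sigma'$ be the set of primes of $D$ lying below some $j\notin S$ with $|k_j|\leq d+\deg\Phi$. This set is finite and disjoint from $\Sigma$. Pick a further prime $\mathfrak q$ of $D$. Applying weak approximation to the coefficients, we find $u\in F[X]$ of degree $d$ such that:
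\begin{itemize}
\item[-] for $\mathfrak p\in\Sigma$, $u$ is so close to $u_{\mathfrak p}$ that $v_i(u(\beta_i))=h_i$ for all $i$ above $\mathfrak p$;
\item[-] for $\mathfrak p\in\Sigma'$, $u\in1+\mathfrak pD_{\mathfrak p}[X]$;
\item[-] $u$ is an Eisenstein polynomial over $D_{\mathfrak q}$.
\end{itemize}
Then $u$ is irreducible, so $u=c_0f$ with $c_0\in F^\times$ and $f\in\cP\setminus\cF$. As $D$ is a PID, there is $c\in F^\times$ which has the same valuation as $c_0$ at the primes of $\Sigma$ and is a unit at all other primes. The divisor $\dv(c)$ is supported in $S$, and
$$\sum_{i\in S}v_i(f(\beta_i))[i]=h-\dv(c)\in H.$$
Shrink each $U_i$ around $\beta_i$ and add $f$ to $\cF$; then (S1) holds. To check (S2), let $j\notin S$. If $|k_j|>d+\deg\Phi$, we apply (B2) to $\Phi f$. Otherwise $j$ lies above $\Sigma'$, so $f$ reduces to a nonzero constant over $k_j$, and (S2) for $\Phi$ implies (S2) for $\Phi f$.
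\end{proof}

\begin{Thm}\label{finite}
A datum with finite residue fields is realized by a Dedekind domain if and only if it satisfies {\upshape(A1)}, {\upshape(A2)} and {\upshape(A3$'$)}. In this case it has a realization $R$ with
$$\Z[X]\subset R\subset\Q(X)\qquad\text{or}\qquad\F_p[t,X]\subset R\subset\F_p(t,X),$$
according to the characteristic.
\end{Thm}
\begin{proof}
The first claim follows from Theorem \ref{main} and Proposition \ref{splitting}. For the second, we construct a sequence of stages for $A=D[X]$ accomplishing the following countably many tasks. We apply Lemma \ref{closing one} to each $f\in\cP$ not yet in $\cF$, and Lemma \ref{generation} to each $h\in H$. For each $i$ and $N$, we add $i$ to $S$ and shrink $U_i$ to a ball of radius at most $2^{-N}$ consisting of generators of $K_i$ over $F_{\mathfrak p}$. The sequence is complete, and $F[\alpha_i]$ is dense in $F_{\mathfrak p}[\alpha_i]=K_i$. We conclude by Proposition \ref{limit}.
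\end{proof}

\begin{Rem}
The transcendence degree cannot be lowered, because a Dedekind domain whose quotient field is a global field has finite class group.

In characteristic zero, embed $K_i$ in $\overline{\Q_p}$ for $i$ above $p$, and let $E_p$ be the finite set of the corresponding $\alpha_i$. Then $R$ is a ring of integer-valued rational functions:
$$R=\{\varphi\in\Q(X)\mid\varphi(E_p)\subseteq\overline{\Z_p},\ \forall p\in\PP\}.$$
By \cite[Theorem 2.15]{Per}, $R\cap\Q[X]$ is a Dedekind domain, and $R$ is the overring obtained from it by discarding the primes which contain no prime number. So these overrings of the domains of \cite{Per} account for the data of all Dedekind domains of characteristic zero with finite residue fields.
\end{Rem}

\section{Construction of domains with finite residue fields and given class group}\label{construction}

Fix a chain $L_1\subseteq L_2\subseteq\cdots$ of number fields with union $\overline\Q$, and distinct primes $p_n$ such that $O_{L_n}$ has a homomorphism to $\F_{p_n}$.

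Let $G$ be a countable abelian group. Choose elements $\gamma_p\in G$, $p\in\PP$, such that every element of $G$ occurs infinitely often among the $\gamma_{p_n}$. We consider the datum
\begin{equation}\label{standard}
I=\PP\times\{+,-\},\qquad O_{(p,\pm)}=\Z_p,\qquad g_{(p,\pm)}=\pm\gamma_p.
\end{equation}
For every number field $L$ we have $(p_n,+)\in I(L)$ for all large $n$, so $G(L)=G$. Conditions (A1) and (A2) are clear, and therefore the datum is admissible.

\begin{Lem}\label{one prime}
Let $f\in\Z[X]$ be nonconstant and irreducible, let $\Psi\in\Z[X]$ not be divisible by $f$, and let $g\in G$. Then there are infinitely many primes $p$ with $\gamma_p=g$ such that, on some ball of $\Z_p$, $f$ has valuation $1$ and $\Psi$ is a unit.
\end{Lem}
\begin{proof}
Let $\theta$ be a root of $f$. For large $n$ we have $\theta\in L_n$, and at the primes above $p_n$ the element $\theta$ is integral and $\Psi(\theta)f'(\theta)$ is a unit. So $f$ has a simple root in $\F_{p_n}$ which is not a root of $\Psi$. Now apply Hensel's lemma to $f-p_n$.
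\end{proof}

\begin{Thm}\label{groups}
An abelian group $G$ is the class group of a Dedekind domain with finite residue fields if and only if it is countable. In this case there is such a domain $R$ between $\Z[X]$ and $\Q(X)$ with infinitely many prime ideals in every class and with $R/nR\cong(\Z/n\Z)^2$ for all $n\geq1$. Moreover, $R$ can be chosen with either one of the following properties:
\begin{itemize}
\item[a)] the only units of $R$ are $\pm1$;
\item[b)] $R$ is the integral closure in $\Q(X)$ of a PID $R_0$ with quotient field $\Q(X^2)$ and finite residue fields. In particular, $R$ is a free $R_0$-module of rank two.
\end{itemize}
\end{Thm}
\begin{proof}
A Dedekind domain with finite residue fields has finitely many maximal ideals of each index, so its class group is countable. Conversely, Theorem \ref{finite} applied to \eqref{standard} gives all the claims except a) and b). For these we construct the complete sequence for $A=\Z[X]$ with more care. The density hypothesis of Proposition \ref{limit} is automatic, since $\Q$ is dense in $\Q_p$.

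\smallskip
a) Given a stage, let $M\subseteq H$ be generated by the $\dv(p)$, $p\in\PP$, and the $\dv(f)$, $f\in\cF$. Call the stage \emph{free} if these generators are linearly independent and $H/M$ is torsion-free. The initial stage is free, and adding indices or shrinking balls does not change $M$. We show that the other two kinds of tasks can be accomplished within free stages.

Let $f\in\cP\setminus\cF$. Enlarge $S$ so that $\Phi f$ does not vanish identically on $k_j$ for $j\notin S$, and shrink the balls so that $\delta=\sum_{i\in S}v_i(f)[i]$ is defined. Apply Lemma \ref{one prime} with $\Psi=\Phi$ and $g=-\cl(\delta)$, taking $p$ with fiber disjoint from $S$. Add $(p,+)$ to $S$, with the ball given by the lemma, and add $f$ to $\cF$. We get a refinement in which $\dv(f)=\delta+[(p,+)]\in H$. The homomorphism $\lambda\colon H\to\Z$, $\lambda(h)=h_{(p,+)}-h_{(p,-)}$, vanishes on $M$ and takes the value $1$ at $\dv(f)$. Thus $H=\ker\lambda\oplus\Z\dv(f)$ with $M\subseteq\ker\lambda$, and the new stage is free.

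Let $h\in H\setminus M$. The group $\Div/M$ is the direct sum of a finitely generated group and a free group, so its torsion-free subgroup $H/M$ is free. Choose $h'\in H$ whose image belongs to a basis of $H/M$ and has the image of $h$ as a multiple. Lemma \ref{generation}, applied to $h'$, adds one polynomial whose divisor is congruent to $h'$ modulo $M$. The new stage is free, and its group $M+\Z h'$ contains $h$.

We obtain a complete sequence in which all the $\dv(p)$, $p\in\PP$, and $\dv(f)$, $f\in\cP$, are linearly independent. By unique factorization in $\Z[X]$, the kernel $R^\times$ of \eqref{div} is $\{\pm1\}$.

\smallskip
b) Let $\sigma$ act on $\Q(X)$ by $X\mapsto-X$, and on $I$ and $\Div$ by exchanging the signs. Since $\cl(\sigma\delta)=-\cl(\delta)$, the group $H$ is $\sigma$-stable. It also contains all $\sigma$-invariant divisors, as these are the divisors of rational numbers. Call a stage \emph{symmetric} if $\sigma S=S$, $U_{\sigma i}=-U_i$, and $\cF$ is $\sigma$-stable up to signs. Then $\sigma\Phi=\pm\Phi$, so we can add indices and shrink balls in symmetric pairs. If $f$ has constant valuation on each ball, then so does $\sigma f$, and $v_i(\sigma f)=v_{\sigma i}(f)$.

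Let $f\in\cP\setminus\cF$. Enlarge $S$ so that $\Phi\,f\,\sigma f$ does not vanish identically on $k_j$ for $j\notin S$, and shrink the balls so that $\delta=\sum_{i\in S}v_i(f)[i]$ is defined. If $\sigma f=\pm f$, then $\delta$ is $\sigma$-invariant, and we may add $f$ to $\cF$. Otherwise, apply Lemma \ref{one prime} with $\Psi=\Phi\,\sigma f$ and $g=-\cl(\delta)$. This gives a prime $p$ with fiber disjoint from $S$, and a ball $U$. Add the fiber to $S$ with $U_{(p,\pm)}=\pm U$, and add $f$ and $\pm\sigma f$ to $\cF$. Since $f$ is a unit on $-U$, we have $\dv(f)=\delta+[(p,+)]\in H$ and $\dv(\sigma f)=\sigma\dv(f)\in H$. So this is a symmetric refinement.

Given $h\in H$, we follow the proof of Lemma \ref{generation}, choosing $\beta_{\sigma i}=-\beta_i\neq0$ and using the bound $2d+\deg\Phi$ in the definition of $\Sigma'$. We shrink the balls symmetrically and add both $f$ and $\pm\sigma f$ to $\cF$. Condition (S1) holds because $H$ is $\sigma$-stable. Condition (S2) holds as before, because $\sigma f$ too is a nonzero constant modulo the primes of $\Sigma'$.

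We obtain a complete sequence with $\alpha_{\sigma i}=-\alpha_i$. The resulting domain $R$ is $\sigma$-stable, so it is integral over $R_0=R\cap\Q(X^2)\supseteq\Z[X^2]$ and is the integral closure of $R_0$ in $\Q(X)$. A nonzero element of $R_0$ has an effective $\sigma$-invariant divisor, so it is an integer times a unit of $R_0$. Therefore every ideal of $R_0$ is generated by its intersection with $\Z$, and $R_0$ is a PID. Its residue fields embed in those of $R$.
\end{proof}

We now fix the residue fields in advance, which amounts to fixing the formal zeta function $\prod_i(1-|k_i|^{-s})^{-1}$. We say that $j\in I$ is \emph{isolated} if no other $k_i$ has the characteristic of $k_j$. Recall that $I(L)$ depends only on the fields $k_i$.

\begin{Thm}\label{trichotomy}
Let $(k_i)_{i\in I}$ be a nonempty family of finite fields, with finitely many members of each characteristic. Let $\mathcal C$ be the collection of the class groups of the Dedekind domains of characteristic zero having this family of residue fields. Below, $L$ denotes a number field.
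\begin{itemize}
\item[i)] If some $I(L)$ is finite, then every group in $\mathcal C$ is annihilated by $[L:\Q]$.
\item[ii)] If every $I(L)$ is infinite, but some $I(L)$ contains only finitely many non-isolated indices, then $\mathcal C$ consists of the countable torsion abelian groups.
\item[iii)] If every $I(L)$ contains infinitely many non-isolated indices, then $\mathcal C$ consists of all countable abelian groups.
\end{itemize}
\end{Thm}
\begin{proof}
Every $G\in\mathcal C$ is countable, and $[L:\Q]G\subseteq G(L)$ by Remark \ref{exponent}. This proves i). If $j$ is isolated, then $g_j$ has finite order by (A2). So in case ii) some $G(L)$ is torsion, and hence $G$ is torsion.

Conversely, let $G$ be countable, and torsion in case ii). Let $(c_n)$ be a sequence in which each element of $G$ occurs infinitely often. Choose indices $j_n\in I(L_n)$, non-isolated in case iii), with pairwise distinct residue characteristics $\ell_n$. Set $g_{j_n}=c_n$. In case ii), let $O_{j_n}$ be the ring of integers of a finite extension of $\Q_{\ell_n}$ with residue field $k_{j_n}$ and ramification index equal to the order of $c_n$. In case iii), assign the class $-c_n$ to one other index of residue characteristic $\ell_n$. All the remaining classes are zero, and all the remaining $O_i$ are unramified with residue field $k_i$. Then (A1) and (A2) hold, and $G(L)=G$ for every $L$. Theorem \ref{finite} shows that $G\in\mathcal C$.
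\end{proof}

\begin{Rem}
The residue fields of $\Z$ fall under ii), where the existence statement is Heitmann's. Those of the ring of integers of a number field $L_0\neq\Q$ fall under iii), since infinitely many primes split completely in $LL_0$. Thus every countable abelian group is the class group of a Dedekind domain with the zeta function of $L_0$.

In characteristic $p$ there are only two cases. Let $|k_i|=p^{d_i}$, where each value of $d_i$ occurs finitely often. If some $n$ divides only finitely many $d_i$, then $n$ annihilates the class group, by Remark \ref{exponent}. Otherwise every countable abelian group occurs: choose distinct $j_n$ with $n!\mid d_{j_n}$, set $g_{j_n}=c_n$, let the other classes be zero, and apply Theorem \ref{finite}. The residue fields of $\F_p[t]$ are an example.
\end{Rem}

Finally, for domains with countably many primes, finiteness of the residue fields imposes no restriction on the distribution of the primes among the classes.

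\begin{Cor}
Let $R_1$ be a Dedekind domain with countably many maximal ideals. There are a Dedekind domain $R$ with finite residue fields, $\Z[X]\subset R\subset\Q(X)$, and an isomorphism $\Cl(R)\cong\Cl(R_1)$ under which corresponding classes contain the same number of prime ideals.
\end{Cor}
\begin{proof}
Let $I$ be the set of maximal ideals of $R_1$ and let $g_i\in G=\Cl(R_1)$ be their classes. By the Chinese remainder theorem, every class contains an effective divisor whose support avoids a given finite set.

Enumerate $I$. We construct effective principal divisors $h^{(1)},h^{(2)},\ldots$ whose supports partition $I$. At each step, we take the first unused index $i$ and add to $[i]$ an effective divisor of class $-g_i$ supported on unused indices. For $j$ in the support of $h^{(n)}$, let $O_j$ be the ring of integers of a totally ramified extension of $\Q_{p_n}$ of degree $h^{(n)}_j$. Then (A1) and (A2) hold. Every $I(L)$ is cofinite in $I$, so $G(L)=G$, and Theorem \ref{finite} gives $R$.
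\end{proof}

\end{document}
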